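\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{conjC}{Conjecture C}
\newtheorem*{conjD}{Conjecture D}
\newtheorem*{hypH}{Hypothesis $H(c_2,c_3,K)$}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{The jumping champion conjecture for all $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N05; Secondary 11P32, 11N36.}
\keywords{Consecutive primes; jumping champion; primorials; singular series.}

\begin{abstract}
A jumping champion for $x$ is a most frequent difference of consecutive primes up to $x$. Odlyzko, Rubinstein and Wolf conjectured that the jumping champions are exactly $1$, $4$ and the primorials. We deduce the whole conjecture, for every $x$, from an explicit Hardy-Littlewood conjecture for at most four primes. Under a uniform conjecture for longer tuples, we obtain an asymptotic formula for the point at which each primorial takes over. We also show that the hypotheses used by Goldston and Ledoan for large $x$ are too weak for their method, and we give hypotheses that suffice, with error terms of the best possible order.
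\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p_n$ be the $n$th prime, and let $N(x,d)$ count the primes $p_n\le x$ with $p_n-p_{n-1}=d$. Following Conway, who coined the name in 1993, we call a value of $d$ that maximizes $N(x,d)$ a jumping champion for $x$. Write $P_k=p_1\cdots p_k$ for the $k$th primorial. The following conjecture was made by Odlyzko, Rubinstein and Wolf \cite{ORW} in 1999.

\begin{conjecture}\label{conj}
The integers that are jumping champions for some $x\ge3$ are exactly $1$, $4$ and the primorials $2,6,30,210,\ldots$.
\end{conjecture}

Their computations show that the champions for $x\le1000$ are $1$, $2$, $4$ and $6$, and that $6$ is the champion for $1000\le x\le10^{12}$. Assuming the Hardy-Littlewood conjecture for pairs, Erd\H{o}s and Straus \cite{ES} proved in 1980 that the champions tend to infinity, and Goldston and Ledoan \cite{GL1} proved that each prime divides all large champions. Wu and Feng \cite{WF} studied longer patterns of gaps.

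The closest work to ours is \cite{GL2}. Its theorem states that two conjectures on pairs and triples, called A and B, imply that for all large $x$ the champion is a primorial lying roughly between $\log x/(\log\log x)^2$ and $\log x/\log\log x$. The argument needs $\log\log\log x$ to be large. Its authors propose two further problems: to deduce all of Conjecture \ref{conj} from explicit hypotheses, and to locate the transitions between champions more precisely. We solve both.

One step of \cite{GL2} must first be repaired. (We refer throughout to the arXiv version.) With $\Sg(d)$ the singular series for pairs, the proof of Lemma 4 there uses the inequality $\Sg(d)\le\Sg(P_{k-1})$ for $P_k<d<2P_k$. This is false for $d=P_{k-1}p_{k+1}$, for instance for $d=42$. When $p_k$ and $p_{k+1}$ are twin primes, this $d$ is a very close rival of $P_k$, and Theorem \ref{t4} shows that Conjectures A and B cannot separate the two.

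All hypotheses are stated in Section 2. Conjecture C is the Hardy-Littlewood conjecture for pairs, triples and quadruples, for $x\ge10^{12}$, with an explicit error bound larger than $\sqrt x$.

\begin{theorem}\label{t1}
Assume Conjecture C. Then Conjecture \ref{conj} is true. More precisely, every jumping champion $d$ for $x\ge10^{12}$ is a primorial. We have $d=30$ if $102\le\log x\le500$, and for every $k\ge4$,
\begin{align*}
d&\ge P_k\quad\text{if}\quad\log x\ge1.01(p_k-1)P_k,\\
d&\le P_k\quad\text{if}\quad\log x\le0.75(p_{k+1}-1)P_{k+1}.
\end{align*}
\end{theorem}

Thus $210$ is the only champion for $1273\le\log x\le17325$, and $2310$ is the only one for $23331\le\log x\le270270$.

The statement in \cite{GL2} gives the logarithm of a transition point to first order. Heuristic values appear in \cite{ORW} and in Wolf \cite{W}. We find an asymptotic formula for the point itself. Put
\[
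a(d)=\sum_{0<h<d}\frac{\Sg(\{0,h,d\})}{\Sg(d)},
\]
and, with $\gamma$ denoting Euler's constant,
\[
x_k=\Bigl(2\pi e^{1+\gamma}p_k^{1/(p_k-1)}P_k\Bigr)^{1/2}
\exp\left(\frac{a(P_k)-a(P_{k-1})}{\log\bigl((p_k-1)/(p_k-2)\bigr)}\right).
\]

\begin{theorem}\label{t2}
Assume Conjectures C and D, and let $k$ be sufficiently large. Then every jumping champion for $x$ is less than $P_k$ if $x\le(1-P_k^{-1/5})x_k$, and is at least $P_k$ if $x\ge(1+P_k^{-1/5})x_k$. In particular, $P_k$ is the only champion from $(1+o(1))x_k$ to $(1+o(1))x_{k+1}$.
\end{theorem}

The formula is already close for $k=3$. It gives $x_3\approx1.9\cdot10^{35}$, while the prediction of \cite{ORW} is $1.7427\cdot10^{35}$.

For large $x$, much less than Conjecture C is needed. Hypothesis $H(c_2,c_3,K)$ allows a relative error $c_2/(\log\log x)^2$ for pairs. It allows a relative error $c_3/\log\log x$ for triples, after summing over the middle prime. For quadruples it asks only for an averaged upper bound with constant $K$.

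\begin{theorem}\label{t3}
Fix $0\le c_2<1/2$, $c_3\ge0$ and $K\ge1$, and assume $H(c_2,c_3,K)$. Let $d$ be a jumping champion for a large $x$, and let $k$ be the number of its distinct prime factors. Then
\begin{equation}\label{range}
(1-o(1))\frac{\log x}{(\log\log x)^2}\le P_k\le(1+o(1))\frac{\log x}{\log\log x},
\end{equation}
and $d=P_k$ whenever $p_{k+1}-p_k>c_2+c_3+K/4$.
\end{theorem}

So all large champions are primorials if $c_2+c_3+K/4<2$, which permits any $K<8$ when $c_2$ and $c_3$ are small. The sieve gives $K=600$ unconditionally. Since bounded gaps between primes have density zero, pairs and triples alone yield $d=P_k$ for all $k$ outside a set of density zero.

\begin{theorem}\label{t4}
Assume Conjecture C. There is a set $\mathcal Q$ of primes, of relative density one, which satisfies Conjecture A with relative error $O((\log x)^{-1/2})$ and Conjecture B with relative error $O(1/\log\log x)$, but has infinitely many jumping champions that are not primorials. There is also such a set for which both relative errors are $O(1/(\log\log x)^2)$.
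\end{theorem}

Every sieve upper bound for the primes holds for $\mathcal Q$. Hence, unless Conjecture C fails, no argument using only such bounds and the counts in Conjectures A and B can show that large champions are primorials. For the same reason, the orders of the two error terms in Theorem \ref{t3} are best possible for such arguments.

All four theorems are conditional, and we have no unconditional result on the champions. By the pigeonhole principle, Conjecture \ref{conj} itself implies that $\gg x/(\log x)^2$ prime pairs up to $x$ differ by a single primorial. We also have not been able to dispense with quadruples for every $k$.

\section{The Hardy-Littlewood hypotheses}

Throughout, $L=\log x$ and $\ell=\log\log x$, the letters $p$ and $q$ denote primes, and $\omega(d)$ is the number of primes dividing $d$. For a set $\D$ of $r$ integers, let $\pi(x;\D)$ count the translates of $\D$ that consist of primes not exceeding $x$. If $\D$ meets $\nu_\D(q)$ classes modulo $q$, put
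\[
\Sg(\D)=\prod_q\Bigl(1-\frac1q\Bigr)^{-r}\Bigl(1-\frac{\nu_\D(q)}q\Bigr),\qquad
\li_r(x)=\int_2^x\frac{dt}{(\log t)^r}.
\]
We call $\D$ admissible if $\Sg(\D)\ne0$. For even $d$,
\[
\Sg(d)=\Sg(\{0,d\})=2C_2\prod_{q\mid d,\ q>2}\frac{q-1}{q-2},\qquad C_2=0.660161\ldots,
\]
so $\Sg(d)\le\Sg(P_{\omega(d)})$. Hardy and Littlewood \cite{HL} conjectured that $\pi(x;\D)\sim\Sg(\D)\li_r(x)$ for admissible $\D$. Conjectures A and B of \cite{GL2} say that, uniformly for admissible $\D\subset[0,L^2]$, the count $\pi(x;\D)$ equals $\Sg(\D)x/L^r$ with relative error $o(\ell^{-2})$ for $r=2$ and $o(1)$ for $r=3$, respectively.

\begin{conjC}
If $x\ge10^{12}$ and $\D\subset[0,L^2]$ is admissible, with $2\le r\le4$, then
\[
|\pi(x;\D)-\Sg(\D)\li_r(x)|\le20x/L^5 .
\]
\end{conjC}

The right side exceeds $\sqrt x$. For $r=4$ we use only the upper bound.

\begin{conjD}
Uniformly for admissible $\D\subset[0,L]$ with $2\le r\le\ell$,
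\[
\pi(x;\D)=\Sg(\D)\li_r(x)\bigl(1+O(L^{-2})\bigr).
\]
\end{conjD}

With $h$ and $h'$ running over the integers in $(0,d)$, define
\[
T_0=\pi(x;\{0,d\}),\quad T_1=\sum_h\pi(x;\{0,h,d\}),\quad T_2=\sum_{h\ne h'}\pi(x;\{0,h,h',d\}).
\]
If $6\mid d$, all the primes counted exceed $3$, so only admissible sets contribute.

\begin{hypH}
For all large $x$ and all even $d\le L^2$, with $V=\Sg(d)x/L^2$, we have $|T_0/V-1|\le c_2/\ell^2$. If $6\mid d$, then also
\[
\left|\frac{T_1L}{Va(d)}-1\right|\le\frac{c_3}\ell,\qquad T_2\le KV\frac{d^2}{L^2}.
\]
\end{hypH}

Finally, for fixed $r$ and admissible $\D\subset[0,L^3]$, Selberg's sieve \cite[Theorem 5.7]{HR} and \cite[(16)]{GL2} give
\begin{equation}\label{sieve}
\pi(x;\D)\le(2^rr!+o(1))\Sg(\D)x/L^r\le xL^{-r+o(1)}.
\end{equation}
For inadmissible $\D$ we have $\pi(x;\D)\le r$.

\section{Inclusion-exclusion and the rivals of a primorial}

Inclusion-exclusion was applied to $N(x,d)$ in \cite{B,ES,ORW,GL2}. We supplement it with the second moment inequality of Chung and Erd\H{o}s \cite{CE}. Put
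\[
\psi_\kappa(\mu)=\max\Bigl(\mu-\frac{\kappa\mu^2}2,\ \frac\mu{1+\kappa\mu}\Bigr).
\]
The first expression is the larger when $\mu\le1/\kappa$, and the second otherwise. So $\psi_\kappa(\mu)$ increases with $\mu$, while $\psi_\kappa(\mu)/\mu$ decreases.

\begin{lemma}\label{ie}
We have $T_0-T_1\le N(x,d)\le T_0$. If $T_1\ge\mu V$ and $T_2\le\kappa\mu^2V$ for some positive $\mu,\kappa,V$, then $N(x,d)\le T_0-V\psi_\kappa(\mu)$.
\end{lemma}

\begin{proof}
For a pair counted by $T_0$, let $Z$ be the number of primes strictly between its members. Then $T_1=\sum Z$ and $T_2=\sum Z(Z-1)$. The number of pairs with $Z>0$ lies between $T_1-T_2/2$ and $T_1$. By Cauchy's inequality it is also at least $T_1^2/(T_1+T_2)$.
\end{proof}

We need bounds for the singular series averages that hold for every $d$. Let
\[
b(d)=\sum_{h\ne h'}\frac{\Sg(\{0,h,h',d\})}{\Sg(d)},\qquad
g_q=1-\frac2{(q-1)(q-2)},\qquad G_p=\prod_{q\ge p}g_q.
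\]
In terms of the prime triple constant $C_3=\prod_{q\ge5}q^2(q-3)/(q-1)^3=0.635166\ldots$, we have $G_5=3C_3/(4C_2)=0.72160\ldots$. Hence $G_7=0.86592\ldots$, $G_{11}=0.92777\ldots$ and $G_{13}=0.94886\ldots$. The next lemma is proved in the last section.

\begin{lemma}\label{ss}
Let $6\mid d$. Then
\begin{enumerate}
\item[(i)] $\displaystyle\Bigl(1-\frac1{\varphi(d)}\Bigr)\prod_{q\nmid d}g_q\le\frac{a(d)}d\le\prod_{q\nmid d}\Bigl(1+\frac1{(q-1)(q-2)(q-3)}\Bigr)$;
\item[(ii)] $a(d)\ge0.865(d-4.25)$;
\item[(iii)] $b(d)\le a(d)^2+0.4d^2$.
\end{enumerate}
Moreover, $a(6)<2.165$, $a(30)<24.5$ and $a(60)>53.4$.
\end{lemma}

In particular $a(d)\le1.06d$ and $b(d)\le1.53d^2$. With \eqref{sieve}, this justifies the value $K=600$ mentioned above.

\begin{lemma}\label{rival}
Let $j\ge4$, $P=P_j$, $p=p_j$ and $p'=p_{j+1}$. Then $a(P)\le P\min(1.004,1+p^{-2})$, and $a(P)\ge0.945P$ if $j\ge5$. Suppose that $6\mid d$, $\omega(d)=j$ and $d\ne P$. Then $a(d)\ge a(P)$. If $P\mid d$, then $\Sg(d)=\Sg(P)$ and
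\begin{equation}\label{mult}
a(d)\ge2P(1-1/\varphi(P))G_{p'}\ge1.8P.
\end{equation}
If $P\nmid d$, then
\begin{equation}\label{nonmult}
\frac{\Sg(d)}{\Sg(P)}\le1-\frac{p'-p}{(p-1)(p'-2)},\qquad
\frac{a(d)}P\ge\frac{p'}p\Bigl(1-\frac1{\varphi(P)}\Bigr)G_p.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_{n\ge m}((n-1)(n-2)(n-3))^{-1}=(2(m-2)(m-3))^{-1}$. So Lemma \ref{ss}(i) bounds $\log(a(P)/P)$ by $1/(2p(p-1))$, and also by $\frac1{720}+\frac1{1320}+\frac1{728}$. The same lemma gives $a(P)\ge\frac{479}{480}G_{13}P$ for $j\ge5$. It also gives \eqref{mult}, since $\varphi(d)\ge\varphi(P)$.

Let $P\nmid d$. The largest prime factor of $d$ is at least $p'$, so $\Sg(d)\le\Sg(Pp'/p)$. This is the first part of \eqref{nonmult}. If $q$ is the least prime not dividing $d$, then $5\le q\le p$ and $d\ge Pp'/q$. Thus $a(d)\ge Pp'(1-1/\varphi(P))G_q/q$. As $g_q\ge q/(q+2)$, the quantity $G_q/q$ decreases with $q$, and the second part follows.

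It remains to see that this lower bound is at least $a(P)/P$. For $p=7$ it exceeds $1.3$. For $p\ge11$ we have $\varphi(P)\ge p^2$ and
\[
G_p\ge1-\sum_{n\ge p,\ n\text{ odd}}\frac2{(n-1)(n-3)}=1-\frac1{p-3}.
\]
Hence $p'G_p/p\ge1+3p^{-2}$, and the bound is at least $1+p^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

In this section we assume Conjecture C and take $x\ge10^{12}$, so $L>27.63$. Put
\[
u=\frac{\li_2(x)}{\li_3(x)},\qquad\delta=\frac8{u^2},\qquad
\beta(d)=\frac{\Sg(d)}{\Sg(6)},\qquad M(d)=\frac{N(x,d)}{\Sg(6)\li_2(x)}.
\]

\begin{lemma}\label{expl}
We have $L-2\le u\le L$, and the following bounds hold.
\begin{enumerate}
\item[(i)] If $d$ is odd or $d>L^2$, then $M(d)<0.4$. Otherwise $M(d)\le\beta(d)(1+16/L^3)$.
\item[(ii)] $M(6)\ge1-2.22/u$ and $M(30)\ge\frac43(1-24.8/u)$.
\item[(iii)] If $6\mid d$, $d\le L^2$, $0<A\le0.99a(d)$ and $\kappa\ge1.1(1+0.47d^2/a(d)^2)$, then
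\[
M(d)\le\beta(d)\Bigl(1+\frac{0.02}u-\frac1{u/A+\kappa}\Bigr).
\]
\item[(iv)] If $u\ge945$, $6\mid d$ and $210\le d\le L^2$, then, with $\psi=\psi_{1.6}$,
\[
1-a(d)/u-\delta\le M(d)/\beta(d)\le1-\psi(a(d)/u)+\delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Plainly $u\le L$ and $\li_r(x)\ge x/L^r$. The function $x/(L^3(L-5))-\li_4(x)$ has derivative $(L-10)/(L^4(L-5)^2)$. It exceeds $-700$ at $e^{10}$, increases from there on, and gains more than $10^4$ between $10^{11}$ and $10^{12}$. Hence $(L-5)\li_4(x)\le x/L^3-7$. Integration by parts gives $\li_3(x)=x/L^3-2/(\log2)^3+3\li_4(x)$. With Cauchy's inequality, we obtain
\[
L-2\le\li_3(x)/\li_4(x)\le u.
\]

As in \cite{GL2}, the first claim in (i) follows from $N(x,d)\le x/d$, and from $N(x,d)\le1$ for odd $d$. Admissible pairs have $\Sg\ge1.32$, and admissible triples have $\Sg\ge\frac92C_3>2.85$. So, with $V=\Sg(d)\li_2(x)$, the counts $T_0$ and $T_1$ equal $V$ and $Va(d)/u$ with relative errors at most $15.2/L^3\le0.02/u$ and $7.02/L^2\le0.0092$, respectively. This proves (i), (ii) and the lower bound in (iv).

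For $6\mid d$, the sum $T_2$ has fewer than $d^2/4$ nonzero terms, and $\Sg(d)\ge2.64$. Thus $T_2\le\Sg(d)\li_4(x)(b(d)+1.9d^2/L)$. By Lemma \ref{ss}(iii), Lemma \ref{ie} applies with
\[
\mu=\Bigl(1-\frac{7.02}{L^2}\Bigr)\frac{a(d)}u,\qquad
\kappa=\frac L{L-2}\Bigl(1-\frac{7.02}{L^2}\Bigr)^{-2}\Bigl(1+\Bigl(0.4+\frac{1.9}L\Bigr)\frac{d^2}{a(d)^2}\Bigr).
\]
This $\kappa$ is at most $1.1(1+0.47d^2/a(d)^2)$, which gives (iii). In (iv) we have $a(d)\ge0.847d$, so $\kappa<1.6$, and $\psi(\mu)\ge\psi(a(d)/u)-7.02/L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $M(6)>0.91$, we need only consider even $d\le L^2$.

\smallskip
\emph{The range $u\le945$.} Here $3d<P_8$. Suppose first that $3\nmid d$. Then $\beta(d)=\beta(3d)/2$ is at most $8/9$ for $d<10010$, at most $32/33$ for $d<170170$, and at most $1.035$ otherwise. If $d\ge10010$, then $u>98$ and $M(30)>0.99$. If $d\ge170170$, then $u>410$ and $M(30)>1.25$. As $M(d)\le1.001\beta(d)$, such a $d$ is never a champion.

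Table \ref{tab} divides the multiples of $6$, other than $6$, $30$ and $210$, into classes. In each class $\beta(d)\le\beta_0$, and Lemma \ref{ss} shows that $A$ and $\kappa$ are permitted in Lemma \ref{expl}(iii). (We use the special bound for $d=60$, and part (ii) otherwise.) Thus
\[
M(d)\le F(u)=\beta_0\Bigl(1+\frac{0.02}u-\frac1{u/A+\kappa}\Bigr).
\]

\begin{table}[ht]
\caption{Upper bounds for $M(d)$, rounded upward.}\label{tab}
\begin{tabular}{|lrrr|rrr|}
\hline
class & $\beta_0$ & $A$ & $\kappa$ & $F(25)$ & $F(93)$ & $F(945)$\\
\hline
$\omega(d)=2$, $d\ge12$ & $1$ & $6.6$ & $2.8$ & $0.850$ & $0.942$ & \\
$\omega(d)=3$, $5\nmid d$, $d\ge42$ & $6/5$ & $32$ & $2$ & $0.770$ & $0.956$ & \\
$\omega(d)=3$, $5\mid d$, $d\ge60$ & $4/3$ & $52$ & $1.87$ & $0.768$ & $0.970$ & \\
$\omega(d)=4$, $d\ge330$ & $8/5$ & $278$ & $1.81$ & $0.760$ & $0.855$ & $1.293$\\
$\omega(d)=5$ & $16/9$ & $1970$ & $1.8$ & $0.799$ & $0.816$ & $0.999$\\
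$\omega(d)=6$ or $7$ & $2.07$ & $1970$ & $1.8$ & & $0.950$ & $1.163$\\
\hline
\end{tabular}
\end{table}

As functions of $1/u$, the bound $F$ is convex and the bounds in Lemma \ref{expl}(ii) are linear. It is therefore enough to compare them at endpoints. The bound for $M(6)$ exceeds $0.911$ at $u=25$ and $0.976$ at $u=93$. The bound for $M(30)$ exceeds $0.977$ at $u=93$ and $1.298$ at $u=945$. The last class is empty for $u\le93$. Hence every champion is $6$, $30$ or $210$.

For $d=210$ we may take $\beta_0=8/5$, $A=176$ and $\kappa=1.82$. Then $F(93)<0.92$ and $F(500)<1.257$, while the bound for $M(30)$ exceeds $1.267$ at $u=500$. Also $M(30)>1.002>M(6)$ for $u\ge100$. So $30$ is the only champion when $102\le L\le500$.

In the first three classes $F\le4/3$ at $1/u=0$. By convexity, these classes lose to $30$ for \emph{all} $u\ge93$.

\smallskip
\emph{The range $u\ge945$.} Put $u_j=\frac34(p_j-1)P_j$, so that $u_4=945$. Let $k\ge4$ satisfy $u_k\le u\le u_{k+1}$, and put $t_j=P_j/u$. For $4\le j\le k$ we have
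\begin{equation}\label{low}
t_j\le\frac4{3(p_j-1)}\le\frac29,\qquad2\delta\le\frac{t_j}{1000},\qquad
\frac{M(P_j)}{\beta(P_j)}\ge1-1.004t_j-\delta>0.776.
\end{equation}

Write $q=p_{k+1}$. Since $L\le q^2P_k$ and $3P_k=18p_3\cdots p_k<p_{k+5}\cdots p_{2k+3}$, we have $3L^2<P_{2k+3}$. Also $p_i\ge3i-5$. Hence every $m\le3L^2$ satisfies
\begin{equation}\label{ratio}
\frac{\beta(m)}{\beta(P_k)}\le\prod_{i=k+1}^{2k+2}\Bigl(1+\frac1{3i-7}\Bigr)<1.53.
\end{equation}
Indeed, the product is $1.525\ldots$ for $k=4$, and it decreases with $k$ because $(1+\frac1{6k+2})(1+\frac1{6k+5})<1+\frac1{3k-4}$. If $3\nmid d$, then \eqref{ratio} with $m=3d$ gives $M(d)<0.77\beta(P_k)<M(P_k)$. So let $6\mid d$, and put $j=\omega(d)$. The cases $j\le3$ were settled above.

Suppose that $j>k$. We claim that $M(d)<M(P_k)$. Lemma \ref{rival} gives
\[
a(d)/u\ge\mu:=0.945P_j/u\ge1.26P_j/((q-1)P_{k+1}).
\]
If $j\ge k+3$, then $\mu>21$ and $\psi(\mu)>0.6$, so $M(d)<0.62\beta(P_k)$ by \eqref{ratio}. If $j=k+2$, then $\psi(\mu)\ge\psi(1.26)>0.41$ and $\beta(d)\le\frac{40}{33}\beta(P_k)$, so $M(d)<0.72\beta(P_k)$.

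If $j=k+1$, put $y=1/(q-1)\le0.1$. Then $\beta(d)\le\beta(P_k)/(1-y)$ and $\mu\ge1.26y$. For $\mu\ge5/8$ we have $\psi(\mu)\ge5/16$, and $M(d)<0.77\beta(P_k)$. For $\mu\le5/8$, it suffices by \eqref{low} to show that $\psi(\mu)>y+1.005t_k$. Since $1.005t_k\le0.097\mu$, this follows from
\[
0.903\mu-0.8\mu^2>y.
\]
This inequality holds at $\mu=1.26y$ and at $\mu=5/8$, and by concavity in between. The claim is proved.

Suppose next that $4\le j\le k$ and $d\ne P_j$. We claim that $M(d)<M(P_j)$. If $P_j\mid d$, this follows from \eqref{mult} and \eqref{low}, because $\psi(1.8t_j)\ge1.2t_j$. Otherwise write $p=p_j$ and
\[
\theta=\frac{p_{j+1}-p}{(p-1)(p_{j+1}-2)}\ge\frac2{p(p-1)},\qquad
\mu=\frac{a(P_j)}u\le\frac{1.34}{p-1}.
\]
Lemmas \ref{rival} and \ref{expl}(iv) give
\[
M(d)\le\beta(P_j)(1-\theta)(1-\mu+0.8\mu^2+\delta),\qquad M(P_j)\ge\beta(P_j)(1-\mu-\delta).
\]
So it suffices that $0.8\mu^2+2\delta<\theta(1-\mu)$. The left side is below $1.44/(p-1)^2$. The right side exceeds $1.57/(p-1)^2$ for $p\ge11$, and also for $p=7$, where $\theta=2/27$.

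Thus every champion is a primorial not exceeding $P_k$. Since $u\le L$, this gives the upper bound for $d$ in the theorem. For the lower bound, let $j\ge4$ and $L\ge1.01(p_j-1)P_j$. Then $u>1.005(p_j-1)P_j$, so \eqref{low} gives, for $i<j$,
\[
M(P_j)>\beta(P_j)\Bigl(1-\frac1{p_j-1}+\delta\Bigr)\ge M(P_i).
\]
Every primorial from $30$ on is therefore a champion for some $x$. The computations in \cite{ORW} for $x\le10^{12}$ complete the proof.
\end{proof}

\section{Proof of Theorem \ref{t2}}

A first-order formula for $N(x,d)$ is given in \cite{GL3}. We need a relative error $o(1/(L\ell))$. Write $P=P_k$, $p=p_k$ and $c=1+\gamma+\log2\pi$.

\begin{lemma}\label{fine}
Assume Conjecture D. Let $pP/2\le L\le2pP$, and let $d$ be $P_{k-1}$ or $P_k$. Then, for every $\eps>0$, we have $a(d)=d+O(P^\eps)$ and
\[
N(x,d)=\Sg(d)\frac x{L^2}\exp\Bigl(\frac{2-a(d)}L-\frac{d(\log d+c)}{2L^2}+O(P^{-5/4+\eps})\Bigr).
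\]
\end{lemma}

We shall express the singular series through reduced residues, as in \cite{MS,BFT} and in Ford's argument in \cite{GL2}. Freiberg \cite{F} has used such a finite sieve to find the second term in the distribution of primes in short intervals. The additional difficulty here is that both endpoints are prime. It is handled by \eqref{cond} below.

\begin{proof}
Note that $p\sim\log P\sim\ell$. Let $Q$ be the product of the primes up to $z=P^3$, and let $\rho=Q/\varphi(Q)\ll p$. For a uniformly random $n$ modulo $Q$, put $Y_h=\rho\,\one_{(n+h,Q)=1}$. Then $\E\prod_{h\in\D}Y_h=\Sg_z(\D)$, the singular series restricted to $q\le z$. For $\D\subset[0,P]$ and $r\le p$, we have $\Sg(\D)=\Sg_z(\D)(1+O(r^2/z))$, and $r^2/z\ll L^{-2}$. Define
\[
W_i=\frac{Y_iY_{i+d}}{\Sg_z(d)}\le\rho^2,\qquad\Delta_i=\sum_{i<h<i+d}(Y_h-1).
\]

We begin with moments. Montgomery and Vaughan \cite{MV} proved that, for fixed $m$,
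\begin{equation}\label{mv}
\E\Bigl(\sum_{h=1}^H(Y_h-1)\Bigr)^m\ll\rho^m\bigl((H/\rho)^{m/2}+H/\rho\bigr).
\end{equation}
For $m=2$ and $m=4$ this is $O(P^\eps H^{m/2})$. The formula
\[
\sum_{1\le h\ne h'\le H}\Sg(\{h,h'\})=H^2-H\log H+(2-c)H+O(H^{1/2+\eps})
\]
of \cite[(17)]{MS} gives
\begin{equation}\label{var}
\E\Delta_0^2=d(\rho-\log d+2-c)+O(P^{1/2+\eps}).
\end{equation}
Next, when $i$ runs over any finite interval,
\begin{equation}\label{disc}
\sum_i(\E W_0Y_i-1)\ll P^\eps,\qquad\sum_i(\E W_0W_i-1)\ll P^\eps.
\end{equation}
To see this, note that each expectation has mean $1$ over $i$ modulo $Q$, and is a product over $q\le z$ of functions of $i$ modulo $q$. Each factor is $1+O(1/q)$ and is constant outside at most four classes. Multiplying out, we get a linear combination of indicators of residue classes, whose coefficients have absolute sum at most $\prod_{q\le z}(1+O(1/q))\ll P^\eps$. Each class is counted in an interval with error at most $1$, and \eqref{disc} follows. In particular,
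\begin{equation}\label{mean}
a(d)-(d-1)=\E W_0\Delta_0+O(P^{-2})\ll P^\eps.
\end{equation}

We claim that
\begin{equation}\label{cond}
\E W_0\Delta_0^2=\E\Delta_0^2+O(P^{3/4+\eps}).
\end{equation}
Let $1\le i\le I=\lfloor\sqrt P\rfloor$. By \eqref{mv}, $\|\Delta_i-\Delta_0\|_2\ll P^{1/4+\eps}$ and $\|\Delta_i+\Delta_0\|_2\ll P^{1/2+\eps}$. Translation invariance then gives
\[
\E W_0\Delta_0^2=\E W_i\Delta_i^2=\E W_i\Delta_0^2+O(P^{3/4+\eps}).
\]
We average over $i$. By \eqref{disc}, the average $\overline W$ of the $W_i$ satisfies $\|\overline W-1\|_2^2\ll P^\eps/I$. Since $\|\Delta_0^2\|_2\ll P^{1+\eps}$, Cauchy's inequality proves \eqref{cond}.

We now turn to the primes. Let $\Sigma_j$ be the sum of $\pi(x;\{0,d\}\cup\mathcal H)$ over the $j$-element sets $\mathcal H\subset(0,d)$, and let $J=\lfloor p/3\rfloor$. The Bonferroni inequalities give
\[
N(x,d)=\sum_{j<J}(-1)^j\Sigma_j+O(\Sigma_J).
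\]
Two primes differing by $d$ are at least $p>J+2$, so only admissible sets contribute. Let $e_j$ be the $j$th elementary symmetric function of $Y_1,\ldots,Y_{d-1}$. Conjecture D yields, for $j\le J$,
\[
\Sigma_j=(1+O(L^{-2}))\,\Sg(d)\,x\int_0^{\sqrt L}\E\Bigl[W_0\frac{e_j}{v^j}\Bigr]\frac{e^{-w}\,dw}{v^2},\qquad v=L-w.
\]
Here the omitted part of $\li_{j+2}(x)$ has relative size $O(e^{-\sqrt L}(2L)^{j+2})$, which is negligible. We have $e_j/v^j\le(\rho d/v)^j/j!\le C^j/j!$ for an absolute constant $C$, and $C^J/J!\ll L^{-2}$. Applying the Bonferroni inequalities inside the expectation, we obtain
\begin{equation}\label{model}
\frac{N(x,d)}{\Sg(d)x}=\int_0^{\sqrt L}\E\Bigl[W_0\prod_{0<h<d}\Bigl(1-\frac{Y_h}v\Bigr)\Bigr]\frac{e^{-w}\,dw}{v^2}+O(L^{-4}).
\end{equation}

The product equals $\exp(-\tau(d-1+\Delta_0))$, where
\[
\tau=-\frac1\rho\log\Bigl(1-\frac\rho v\Bigr)=\frac1v+\frac\rho{2v^2}+O(P^{-3}).
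\]
Since $\tau\Delta_0\ll1$, we may expand $e^{-\tau\Delta_0}$ to second order. By \eqref{mv} the remainder contributes $O(P^{-3/2+\eps})$. Using \eqref{var}, \eqref{mean} and \eqref{cond}, we find that the logarithm of the expectation in \eqref{model} is
\[
-\tau a(d)+\frac{\tau^2}2\E\Delta_0^2+O(P^{-5/4+\eps})
=-\frac{a(d)}v-\frac{d(\log d+c-2)}{2v^2}+O(P^{-5/4+\eps}),
\]
the terms in $\rho$ having cancelled. Finally,
\[
\frac{e^{-a(d)/v}}{v^2}=\frac{e^{-a(d)/L}}{L^2}\Bigl(1+\frac{2w}L-\frac{a(d)w}{L^2}+O\Bigl(\frac{w^2}{L^2}\Bigr)\Bigr),
\]
and in the other term we may replace $v$ by $L$. Integrating against $e^{-w}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put
\[
\lambda=\log\frac{p-1}{p-2},\qquad\alpha=a(P_k)-a(P_{k-1}),\qquad
\theta=\frac12\Bigl(\log P+c+\frac{\log p}{p-1}\Bigr).
\]
Then $\log x_k=\alpha/\lambda+\theta\sim pP$. By Theorem \ref{t1} we may suppose that $pP/2\le L\le2pP$, and in that range every champion is $P_{k-1}$ or $P_k$. The values of $\frac12d(\log d+c)$ at these two points differ by $(P_k-P_{k-1})\theta=\alpha\theta+O(P^\eps)$. So Lemma \ref{fine} gives
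\[
\log\frac{N(x,P_k)}{N(x,P_{k-1})}=\lambda-\frac\alpha L-\frac{\alpha\theta}{L^2}+O(P^{-5/4+\eps})
=\frac{\lambda\log(x/x_k)}{L-\theta}+O(P^{-5/4+\eps}).
\]
As $\lambda/L\asymp1/(p^2P)$, this has the sign of $\log(x/x_k)$ when $|x/x_k-1|\ge P^{-1/5}$.
\end{proof}

\section{Proofs of Theorems \ref{t3} and \ref{t4}}

In this section $\widetilde N(d)=N(x,d)L^2/x$. The next lemma holds in particular under Conjectures A and B, and its proof follows the lines of \cite{GL2}.

\begin{lemma}\label{loc}
Assume $H(c_2,c_3,K)$ for any fixed $c_2$ and $K$, with $o(1)$ allowed in place of $c_3/\ell$. If $d$ is a champion for a large $x$, then $6\mid d$, $d\le L^2$, $a(d)\sim d$, and $k=\omega(d)$ satisfies \eqref{range}. The same holds for any set of primes satisfying these hypotheses.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$. Let $P_j$ be the largest primorial up to $(1-\eps)L/\ell$, and let $P_m$ be the least one above $(1+\eps)L/\ell$. Then $p_j\sim p_m\sim\ell$, and
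\[
\widetilde N(P_j)\ge\Sg(P_j)\Bigl(1-\frac{1-\eps+o(1)}\ell\Bigr)>\Sg(P_{j-1})\Bigl(1+\frac{c_2}{\ell^2}\Bigr).
\]
Hence $d$ is even, $d\le L^2$, $k\ge j$ and $\Sg(d)\ge(1-o(1))\Sg(P_j)$. By Mertens's theorem, $\Sg(n)\le(1+o(1))\Sg(P_j)$ for all $n\le L^3$. Taking $n=qd$, we see that each fixed prime $q$ divides $d$ for large $x$. So $a(d)\sim d$ by Lemma \ref{ss}(i), and Lemma \ref{ie} gives
\[
\widetilde N(d)\le\Sg(d)\bigl(1+c_2/\ell^2-(1-o(1))\psi_{K+1}(d/L)\bigr).
\]
This forces $d=o(L)$. Since $P_{m+1}>L$, we have $k\le m$.

Suppose that $k=m$, and put $t=P_m/L$. Then $(1+\eps)/\ell\le t=o(1)$, and
\[
\widetilde N(d)\le\Sg(P_{m-1})\bigl(1+1/\ell-(1-o(1))t\bigr),\qquad
\widetilde N(P_{m-1})\ge\Sg(P_{m-1})(1-o(t)).
\]
This contradicts the choice of $d$. So $j\le k<m$, which gives \eqref{range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Write $P=P_k$, $p=p_k$ and $t=P/L=\tau/p$. By Lemma \ref{loc}, $p\sim\ell$ and $(1-o(1))/p\le\tau\le1+o(1)$. Lemmas \ref{ie} and \ref{rival} give
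\begin{align*}
\widetilde N(P)&\ge\Sg(P)\bigl(1-t-(c_2+c_3\tau+o(1))p^{-2}\bigr),\\
\widetilde N(d)&\le\Sg(d)\bigl(1+c_2/\ell^2-\psi_{K+o(1)}((1-c_3/\ell)a(d)/L)\bigr).
\end{align*}
Suppose that $d\ne P$. If $P\mid d$, then $a(d)\ge(2-o(1))P$ by \eqref{mult}. Hence
\[
(\widetilde N(P)-\widetilde N(d))/\Sg(P)\ge(1-o(1))t-2c_2p^{-2}>0,
\]
which is impossible. So $P\nmid d$. Let $g$ be the least integer exceeding $c_2+c_3+K/4$, and suppose that $p_{k+1}-p\ge g$. Since $G_p=1-o(1/p)$, we get from \eqref{nonmult}
\[
\Sg(d)\le\Sg(P)\bigl(1-(g-o(1))p^{-2}\bigr),\qquad a(d)\ge P\bigl(1+(g-o(1))/p\bigr).
\]
Therefore
\[
p^2\,\frac{\widetilde N(P)-\widetilde N(d)}{\Sg(P)}\ge g-2c_2+(g-2c_3)\tau-\frac K2\tau^2-o(1).
\]
The quadratic is concave, and it is positive at $\tau=0$ and at $\tau=1$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By Conjecture C, there are infinitely many $k$ with $p_{k+1}=p_k+2$. For each large such $k$ put
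\[
p=p_k,\quad P=P_k,\quad D=P(p+2)/p,\quad X=e^{2pP},\quad m=\lfloor p/20\rfloor.
\]
For each $0<h<D$, list the prime triples $\{n,n+h,n+D\}\subset(\sqrt X,X]$ in increasing order. Mark every $m$th one and delete its middle prime. Let $\mathcal Q$ consist of the primes that survive all these stages.

Fix a large $x$ and an admissible $\D\subset[0,L^2]$ with $r=2$ or $3$. We count the prime translates $\mathcal T$ of $\D$ up to $x$ that are destroyed. Stages with $X\le\sqrt x$ destroy $O(\sqrt x)$ of them, and stages with $X\ge x^2$ destroy none. At most one stage remains, and for it $p\sim\ell$ and $D\le L$. A destroyed $\mathcal T$ contains the middle prime of a marked triple $\mathcal W$.

If $\mathcal W\setminus\mathcal T$ has two elements, then $\mathcal T\cup\mathcal W$ is a translate of one of $O(D)$ sets of size $r+2$. If it has one element, the union is a translate of one of $O(1)$ sets of size $r+1$. By \eqref{sieve}, these cases account for at most $xL^{-r-1+o(1)}$ translates. Otherwise $\mathcal T=\mathcal W$. This requires $\D$ to be a triple of diameter $D$, and it affects a proportion at most $1/m$ of the translates. The stated error terms follow. At most $xL^{-2+o(1)}$ primes up to $x$ are deleted, so $\mathcal Q$ has relative density one.

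Now take $x=X$ and $t=P/L=1/(2p)$, and let all counts refer to $\mathcal Q$. The deletion multiplies the count $T_1$ for $D$ by at most $1-20/p+o(1/p)$. The count $T_1$ for $P$ changes only by a factor $1+O(L^{-1/2})$. Conjecture C and Lemma \ref{ss} give the quadruple bound with $K=2$, and show that $a(P)/P$ and $a(D)/D$ are $1+o(1/p)$. So Lemma \ref{ie} yields
\begin{align*}
\frac{\widetilde N(D)}{\Sg(P)}&\ge\Bigl(1-\frac2{p(p-1)}\Bigr)\Bigl(1-t\Bigl(1+\frac2p\Bigr)\Bigl(1-\frac{20}p\Bigr)\Bigr)-o(p^{-2})=1-t+\frac{7-o(1)}{p^2},\\
\frac{\widetilde N(P)}{\Sg(P)}&\le1-t+\frac{1/4+o(1)}{p^2}.
\end{align*}
Thus $P$ is not a champion. But $P\sim L/(2\ell)$ is the only primorial in the range \eqref{range}. By Lemma \ref{loc}, every champion has exactly $k$ distinct prime factors, so none is a primorial.

For the second assertion, mark instead every $\lfloor p^2/10\rfloor$th prime pair $\{n,n+P\}\subset(\sqrt X,X]$, and delete $n$. The same count shows that a set $\D$ loses a proportion $L^{-1+o(1)}$ of its translates, and a further $O(p^{-2})$ only if two of its elements differ by $P$. At $x=X$, the count $T_0$ for $P$ loses a proportion at least $(10-o(1))/p^2$. Hence
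\[
\frac{\widetilde N(P)}{\Sg(P)}\le1-t-\frac9{p^2},\qquad
\frac{\widetilde N(D)}{\Sg(P)}\ge1-t-\frac{3+o(1)}{p^2},
\]
and we conclude as before.
\end{proof}

\section{Proof of Lemma \ref{ss}}

Write $s(h)=\Sg(\{0,h,d\})/\Sg(d)=\prod_q\sigma_q(h)$. The local factors are
\[
\sigma_q(h)=\begin{cases}
q/(q-1),&\text{if }q\mid h(d-h),\\
1-(q-1)^{-2},&\text{if }q\mid d\text{ and }q\nmid h,\\
g_q,&\text{if }q\nmid dh(d-h).
\end{cases}
\]
Each has mean $1$, and $\sigma_q\ge g_q$ for $q\ge5$. In particular $a(6)=3G_5<2.165$. For $d=30$ or $60$ and even $h$,
\[
s(h)=\frac{45}{32}G_7\prod_{q\mid(h,15)}\frac{q-1}{q-2}\prod_{q\mid h(d-h),\ q\ge7}\frac{q-2}{q-3}.
\]
Summed over even $h$, the product over $q$ gives $20.116\ldots$ and $43.899\ldots$, respectively. So $a(30)=24.49\ldots$ and $a(60)=53.45\ldots$.

The function $\prod_{q\mid d}\sigma_q$ has period $d$, mean $1$, and value $d/\varphi(d)$ at $0$. This proves the lower bound in (i).

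For (ii), note that $s\ge G_7\sigma_2\sigma_3\sigma_5$ and $\sigma_2\sigma_3=\frac32(\one_{2\mid h}+\one_{6\mid h})$. If $5\mid d$, the sum of $\sigma_2\sigma_3\sigma_5$ over $0<h<d$ is $d-15/4$. Otherwise $\sigma_5=\frac56(1+\frac12\one_{5\mid h}+\frac12\one_{5\mid d-h})$, and by symmetry the sum is
\[
\frac56\Bigl(d-3+\frac32\Bigl\lfloor\frac d{10}\Bigr\rfloor+\frac32\Bigl\lfloor\frac d{30}\Bigr\rfloor\Bigr)\ge d-4.25.
\]
Here we used that the two fractional parts add up to at most $7/5$ when $6\mid d$.

The upper bounds rest on two observations. First, at most $d/e$ integers in $(0,d)$ are multiples of $e$. So for $\xi_q,\eta_q\ge0$,
\begin{equation}\label{star}
\sum_{0<h<d}\prod_q(\xi_q+\eta_q\one_{q\mid h})\le d\prod_q\Bigl(\xi_q+\frac{\eta_q}q\Bigr).
\end{equation}
For $q\mid d$, every power of $\sigma_q$ has this shape and is invariant under $h\mapsto d-h$. Second, for $q\nmid d$,
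\[
\sigma_q(h)=g_qv_q(h)v_q(d-h),\qquad v_q(h)=1+\frac{\one_{q\mid h}}{q-3}.
\]
With $v=\prod_{q\nmid d}v_q$ we have $2v(h)^mv(d-h)^m\le v(h)^{2m}+v(d-h)^{2m}$. By symmetry, we may therefore replace $\sigma_q^m$ by $g_q^mv_q^{2m}$ for all $q\nmid d$, and then apply \eqref{star}.

For $m=1$, the mean of $g_qv_q^2$ is $1+1/((q-1)(q-2)(q-3))$. This completes (i). For $m=2$ and $f=\prod_{q\ge5}\sigma_q^2$, we obtain
\begin{equation}\label{sq}
\sum_{2\mid h}f(h)\le\frac{\Theta d}2,\qquad\sum_{6\mid h}f(h)\le\frac{\Theta d}6,\qquad\Theta=\prod_{q\ge5}\Theta_q,
\end{equation}
where $\Theta_q=1+(q-1)^{-3}$ for $q\mid d$, and otherwise
\[
\Theta_q=g_q^2\Bigl(1+\frac1q\Bigl(\Bigl(\frac{q-2}{q-3}\Bigr)^4-1\Bigr)\Bigr).
\]
In either case $\Theta_5<1.259$ and $\Theta_7<1.051$. Since $1/g_q=1+2/(q(q-3))$, we also have $\Theta_q\le1+7/(q(q-3)^2)$ for $q\ge11$. Hence $\Theta<1.259\cdot1.051\cdot e^{0.028}<1.37$.

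To prove (iii), we may take $h$ and $h'$ even. The factor at $q$ of $\Sg(\{0,h,h',d\})/\Sg(d)$ equals $\sigma_q(h)\sigma_q(h')$ if $q\mid h(d-h)h'(d-h')$. Otherwise put $m_q=q-\nu_{\{0,d\}}(q)$. The factor is then $\sigma_q(h)\sigma_q(h')$ multiplied by $m_q/(m_q-1)$ if $q\mid h-h'$, and by $1-(m_q-1)^{-2}$ if not. So each term of $b(d)$ is at most $s(h)s(h')R(h,h')$, where
\[
R(h,h')=\prod_{q\mid h-h',\ q\nmid h(d-h)}\Bigl(1+\frac1{m_q-1}\Bigr).
\]
As $R$ is symmetric and $2s(h)s(h')\le s(h)^2+s(h')^2$,
\[
b(d)\le a(d)^2+\sum_hs(h)^2\sum_{h'\ne h}(R(h,h')-1).
\]

For odd $e$, fewer than $d/(2e)$ even numbers $h'\ne h$ in $(0,d)$ satisfy $e\mid h-h'$. Expanding $R$, we see that the inner sum is at most $\frac d2(\Pi-1)$ if $3\mid h$, and at most $\frac d2(\frac76\Pi-1)$ otherwise, where
\[
\Pi=\prod_{q\ge5}\Bigl(1+\frac1{q(q-3)}\Bigr).
\]
Since $\Pi^2G_5\le\exp\sum_{q\ge5}(q(q-3))^{-2}<e^{0.012}$, we have $\Pi<1.19$. In the two cases $s^2=9f$ and $s^2=\frac94f$, respectively. So \eqref{sq} gives
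\[
b(d)-a(d)^2\le\frac d2\Bigl(0.875\sum_{2\mid h}f(h)+0.835\sum_{6\mid h}f(h)\Bigr)\le0.289\,\Theta d^2<0.4d^2.
\]
This completes the proof of the lemma. \qed

\end{document}
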